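\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetArgSty{textnormal}
\hideLIPIcs
\nolinenumbers

\title{Optimal Resilient Level Ancestor Queries in Dynamic Trees with Constant-Time Insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal Resilient Level Ancestor Queries in Dynamic Trees}

\newcommand{\LA}{\ensuremath{\texttt{LA}}\xspace}
\newcommand{\LCA}{\ensuremath{\texttt{LCA}}\xspace}
\newcommand{\BVQ}{\ensuremath{\texttt{BVQ}}\xspace}
\newcommand{\AddLeaf}{\ensuremath{\texttt{AddLeaf}}\xspace}
\newcommand{\Register}{\ensuremath{\texttt{Register}}\xspace}
\newcommand{\ascend}{\ensuremath{\texttt{ascend}}\xspace}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\wt}{\mathrm{wt}}
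\newcommand{\dep}{\mathrm{depth}}
\theoremstyle{plain}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\maketitle

\begin{abstract}
We consider rooted trees that grow by leaf insertions in the Faulty-RAM model, where an
adversary may corrupt $\delta$ memory words. Gualà, Leucci, and Ziccardi [ISAAC'21] gave a
linear-size data structure that supports insertions and resilient tree queries in $O(\delta)$
time, and asked whether $\Omega(\delta)$ time is necessary. We give a deterministic linear-size
data structure with $O(1)$ worst-case insertion time that answers resilient (weighted) level
ancestor queries in $O(\min\{\delta,\log n\})$ worst-case time, and we prove a matching lower
bound. Lowest common ancestor and bottleneck vertex queries take
$O(\delta^\varepsilon+\min\{\delta,\log n\})$ worst-case time, for any constant $\varepsilon>0$.
\end{abstract}

\section{Introduction}

One faulty memory word can be enough to make most of a pointer-based data structure
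unreachable. \emph{Resilient} data structures are designed to confine the damage: faults go
undetected, and yet the data that they did not hit remains usable.

This paper is about a rooted tree $T$ with $n$ vertices that starts as a single root and grows
through the operation $\AddLeaf(p)$, which gives a new child to the vertex $p$. The queries of
interest are the following.
\begin{description}
\item[(Weighted) Level Ancestor Queries:] $\LA(v,k)$ asks for the \emph{$k$-parent} of $v$,
that is, its ancestor $k$ edges above it. In the weighted variant, vertices carry positive
integer weights of polylogarithmic value, and the answer is the deepest ancestor $u$ of $v$ for
which the vertices from $u$ to $v$ weigh at least $k$ in total.
\item[Lowest Common Ancestor Queries:] $\LCA(u,v)$ asks for the deepest common ancestor of $u$
and $v$.
\item[Bottleneck Queries:] Vertices carry integer weights, and $\BVQ(u,v)$ asks for a lightest
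(or, symmetrically, heaviest) vertex on the path between $u$ and $v$.
\end{description}
With reliable memory, linear space and constant worst-case time per operation suffice for all
of them \cite{AH00,CH05}.

We work in the \emph{Faulty-RAM} model of Finocchi and Italiano \cite{FI04}, in which an
adversary may overwrite up to $\delta$ words and only $O(1)$ words are out of its reach.
Replicating each word protects any data structure, but multiplies its time and space by
$\Theta(\delta)$. Gualà, Leucci, and Ziccardi \cite{GLZ21} showed how to avoid the loss in
space. They store each vertex in one word, its \emph{record}, and call a vertex
\emph{corrupted} once the adversary has altered that word. A query is \emph{resilient} if it is
correct whenever its path has no corrupted vertex. This is the path from $v$ to the answer for
$\LA(v,k)$, and the path between $u$ and $v$ for $\LCA(u,v)$ and $\BVQ(u,v)$. Their data
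structure has linear size and spends $O(\delta)$ worst-case time on each insertion and each
resilient query. As far as we know these are the best bounds to date, and \cite{GLZ21} asks
whether $\Omega(\delta)$ time is necessary for insertions or for queries.

\subsection{Our results}

We improve all of these time bounds, in the same model and with the same notion of resilience.
Our data structure is deterministic and its size is linear in the current number of vertices.
Table~\ref{tab:results} lists its running times (Theorems~\ref{thm:LA} and~\ref{thm:others}).

\begin{table}[ht]
\caption{Worst-case times with linear space. Here $\varepsilon\in(0,1]$ is any constant.}
\label{tab:results}
\centering
\begin{tabular}{lll}
\hline
Operation & \cite{GLZ21} & This paper\\
\hline
\AddLeaf & $O(\delta)$ & $O(1)$\\
\LA & $O(\delta)$ & $\Theta(\min\{\delta,\log n\})$\\
weighted \LA & $O(\delta)$, if $\delta=O(\mathrm{polylog}\,n)$ & $\Theta(\min\{\delta,\log n\})$\\
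\LCA, \BVQ & $O(\delta)$ & $O(\delta^\varepsilon+\min\{\delta,\log n\})$\\
\hline
\end{tabular}
\end{table}

The lower bound for \LA (Theorem~\ref{thm:lower}) applies to deterministic data structures that
locate the record of a vertex from its name and the safe memory, as both ours and that of
\cite{GLZ21} do. It holds whatever their size and insertion time. The question of \cite{GLZ21}
is thus answered for insertions and for level ancestors: insertions need not depend on $\delta$
at all, and \LA queries need $\Omega(\delta)$ time exactly when $\delta=O(\log n)$.

The starting point is that a resilient query may trust the records on its own path, so that
shortcuts stored in those records need no replication. This gives \LA queries in $O(\log n)$
time for every $\delta$. To obtain $O(\delta)$ time we follow \cite{GLZ21} in contracting $T$
to a small tree of \emph{black} vertices. However, we keep $\Theta(\delta)$ independent
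unprotected copies of it, which are allowed to disagree, and an insertion updates at most one
of them. Lowest common ancestors need a further idea, because a corruption above the answer can
give its two branches conflicting shortcuts. We filter the long shortcuts through a vote of the
copies, carried out one step per insertion.

We do not prove a lower bound for \LCA and \BVQ queries. In particular, we do not know whether
the term $\delta^\varepsilon$ can be removed.

\subsection{Related work}

\subparagraph{Non-resilient data structures.}
Constant-time queries on static trees go back to Harel and Tarjan \cite{HT84} for \LCA, and to
Dietz \cite{D91} and Berkman and Vishkin \cite{BV94} for \LA. Under leaf insertions, constant
worst-case bounds are due to Alstrup and Holm \cite{AH00} and to Cole and Hariharan
\cite{CH05}. Like \cite{GLZ21}, we use these two results as black boxes. Myers \cite{M83}
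showed that one \emph{skew-binary} jump pointer per vertex, computed in constant time, gives
\LA queries in logarithmic time. The pointers of Section~\ref{sec:warmup} are his; what we add
is their analysis in the presence of faults.

\subparagraph{Resilient data structures.}
Aumann and Bender \cite{AB96} studied fault-tolerant pointer structures before the Faulty-RAM
model was introduced. In that model, dictionaries \cite{BFF07} and priority queues \cite{JMM07}
have tight bounds of $\Theta(\log n+\delta)$. Christiano, Demaine, and Kishore \cite{CDK11}
obtain data structures that lose no data, with $\tilde O(\delta)$ additive overhead, but they
need $\Theta(\delta)$ safe words. Updates in $o(\delta)$ time appear in the approximate
counters of Brodal et al.\ \cite{BJMM09}. Besides the black vertices, we take from \cite{GLZ21}
the treatment of invalid pointers and the observation that differences of stored depths are
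correct along uncorrupted paths. The analysis of our vote is the quorum intersection argument
familiar from Byzantine agreement (see, e.g., \cite{D82}).

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the model and proves a lemma on the shortcuts stored in records.
Section~\ref{sec:warmup} answers \LA queries in $O(\log n)$ time, and Section~\ref{sec:main}
proves the main upper bound. The remaining queries are treated in Section~\ref{sec:others}, and
the lower bound in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Notation.}
Vertices are named $0,1,\dots,n-1$ in order of insertion, so the root is $0$ and names increase
along downward paths. We write $d_T(u,v)$ for the distance between $u$ and $v$. A path is
\emph{vertical} if one endpoint, its \emph{top}, is an ancestor of the other. For a path $\pi$,
$\pi[u:v]$ is its portion from $u$ to $v$, and a round bracket omits an endpoint. A path is
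\emph{uncorrupted} if none of its vertices is corrupted before the end of the query under
consideration. We only consider queries that have an answer in $T$. Logarithms are in base $2$.

\subparagraph*{Faulty memory model.}
The machine is a word RAM with $O(1)$ \emph{safe} words and an unreliable \emph{main memory}.
An adversary who sees the whole state may, at any moment, replace the contents of a word of the
main memory by any value. It does so at most $\delta\ge1$ times in total, and the algorithm
knows $\delta$. As in \cite{GLZ21}, words have $\omega=\Theta(\log n)$ bits, enough for a record
with a constant number of $O(\log n)$-bit fields. Weights and $\delta$ have $O(\log n)$ bits.

Our queries write only to the safe memory. They stop with an error if they meet an invalid name
or exceed their time bound. It is therefore enough to analyze them on uncorrupted paths.

\subparagraph*{Known tools.}
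We use the following results, the first of which is also the one used in \cite{GLZ21}.

\begin{fact}[\cite{AH00,CH05}]\label{fact:box}
On a fault-free word RAM, a tree with at most $m$ vertices can be maintained deterministically
in $O(m)$ words so that \AddLeaf, \LA, \LCA, and \BVQ with integer weights take $O(1)$
worst-case time. The same holds for weighted \LA with polylogarithmic positive integer weights.
\end{fact}

The \emph{majority algorithm} of Boyer and Moore \cite{BM91} scans a sequence while keeping a
candidate and a counter, initially $0$. If the counter is $0$, the next value becomes the
candidate. The counter is then incremented if that value equals the candidate, and decremented
otherwise.

\begin{fact}\label{fact:vote}
After $D$ values, the candidate has occurred at least as many times as the counter indicates. A
value that occurs $m>D/2$ times is the final candidate, and the counter is at least $2m-D$.
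\end{fact}
\begin{proof}
The first claim is immediate. For the second, give the counter a positive sign when the
candidate is the frequent value and a negative sign otherwise. This quantity grows by one at
each occurrence of that value, and drops by at most one at every other step.
\end{proof}

\subparagraph*{Records and links.}
The record of $x$ is assembled in the safe memory while $x$ is inserted, is stored at address
$2x$, and is never written again. We call these contents the \emph{original} record of $x$.

Records contain \emph{links}. A link $\alpha$ consists of a \emph{target} vertex and a
non-negative \emph{length} $|\alpha|$. The concatenation $\alpha\cdot\beta$ has the target of
$\beta$ and length $|\alpha|+|\beta|$, where sums saturate at a value larger than any true
length. The \emph{unit link} $U_x$ has length $1$ and its target is the parent of $x$. The root
is the target of its own unit link, and all its links equal $U_0$. Every other link obeys the
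following rule.
\begin{quote}
(R) A link of a new vertex $x$ is obtained from $U_x$ by appending zero or more links, each of
which is read from the record of the target of the link built so far.
\end{quote}

The record of $x$ also has a \emph{stored depth} $d_x$. We set $d_0=0$, and $d_x=d_p+1$ when $x$
is inserted as a child of $p$. Whenever we read the record of a vertex $x$, a target that is not
smaller than $x$ is replaced by $0$, and a stored depth larger than $x$ is replaced by $x$.
Original records are unaffected by these replacements. Hence, although $d_x$ need not be the
depth of $x$, stored depths increase by exactly one along each edge of an uncorrupted vertical
path.

Let $\pi$ be a vertical path with top $u$. A link $\alpha$ of $x\in\pi$ \emph{stays} in $\pi$ if
$|\alpha|\le d_T(u,x)$, and \emph{leaves} $\pi$ otherwise. The next lemma shows that faults
outside $\pi$ can only spoil the links that leave $\pi$.

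\begin{lemma}\label{lem:links}
Let $\pi$ be an uncorrupted vertical path, let $x=x_0,x_1,\dots,x_m$ be its vertices from some
$x$ up to the top, and let $\alpha$ be a link of $x$. Then either
\begin{enumerate}
\item $\alpha=U_{x_0}\cdots U_{x_{i-1}}$ for some $1\le i\le m$, so that $\alpha$ stays in $\pi$
and its target is $x_{|\alpha|}$; or
\item $\alpha=U_{x_0}\cdots U_{x_m}\cdot\beta$ for some possibly empty $\beta$, so that $\alpha$
leaves $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $m$, and follow the construction of $\alpha$ by rule (R). The link $U_x$ has
the first form if $m\ge1$, and the second if $m=0$. Appending any link preserves the second
form. If the link built so far has the first form, then its target $x_i$ is uncorrupted, and the
appended link comes from the original record of $x_i$. By induction that link has one of the two
forms with respect to $x_i$, and so the concatenation has one of them with respect to $x$.
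\end{proof}

\section{Warming Up: \LA Queries in $O(\log n)$ Time}\label{sec:warmup}

The data structure of this section consists of the records alone, and does not depend on
$\delta$.

\subparagraph{Description of the data structure.}
Each vertex $x$ stores $U_x$ and a \emph{jump link} $J_x$. When $x$ is inserted as a child of
$p$, we read $J_p$, then the link $J_y$ of its target $y$, and we set
\[
J_x=\begin{cases}
U_x\cdot J_p\cdot J_y & \text{if } |J_p|=|J_y| \text{ and } 2|J_p|+1\le x,\\
U_x & \text{otherwise.}
\end{cases}
\]
This takes $O(1)$ time and obeys (R). The second condition guarantees that original jump links
have length at most $n$.

\subparagraph{The resilient level-ancestor query.}
Let $\pi$ be the path from $v$ to its $k$-parent $u$, and suppose that it is uncorrupted. The
query starts at $v$ and keeps track of the distance it has covered, so it can tell whether a
link of the current vertex $x$ stays in $\pi$. It stops if $U_x$ leaves $\pi$. Otherwise it
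follows $J_x$ if this link stays in $\pi$, and $U_x$ if it does not. By Lemma~\ref{lem:links}
the query stops at $u$.

Corruptions above $u$ may alter the pattern of jump lengths on $\pi$, so the running time needs
a proof. The \emph{chain} of $x\in\pi$ is the sequence of lengths of the jump links that are met
by following jump links from $x$ for as long as they stay in $\pi$.

\begin{lemma}\label{lem:chain}
The chain $\ell_1,\dots,\ell_q$ of any $x\in\pi$ consists of numbers of the form $2^i-1$ and
satisfies $\ell_1\le\ell_2<\ell_3<\dots<\ell_q$.
\end{lemma}
\begin{proof}
The chain of $u$ is empty. Let $x\ne u$, and assume the claim for the chain
$\ell_1,\dots,\ell_q$ of its parent $p$.

If $J_x=U_x$, the chain of $x$ is $1,\ell_1,\dots,\ell_q$, and we only have to exclude that
$q\ge2$ and $\ell_1=\ell_2$. In that situation $2\ell_1+1\le d_T(u,x)\le x$, so the insertion of
$x$ would have used the first case of the definition of $J_x$.

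Now let $J_x=U_x\cdot J_p\cdot J_y$. If $q\le1$, then $J_x$ leaves $\pi$ and the chain of $x$ is
empty. Otherwise $\ell_1=\ell_2$, and the chain of $x$ is $2\ell_1+1,\ell_3,\dots,\ell_q$. If
$q\geq 3$, then $\ell_3>\ell_1$ and both have the form $2^i-1$, so $2\ell_1+1\le\ell_3$.
\end{proof}

\begin{lemma}\label{lem:log}
The query takes $O(\log n)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:chain}, after $O(\log n)$ moves the query is at a vertex $x$ whose jump link
leaves $\pi$. Suppose that $x\ne u$. Then $U_x$ stays in $\pi$, so $J_x=U_x\cdot J_p\cdot J_y$
with $|J_p|=|J_y|<|J_x|/2$, and the query moves to $p$. Either $J_p$ leaves $\pi$, or the query
moves on to $y\in\pi$. In the latter case $J_y$ is unchanged since the insertion of $x$, and it
leaves $\pi$ because $J_x$ does. So within two moves the query is again at a vertex whose jump
link leaves $\pi$, and the length of that link has at least halved. This can happen only
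$O(\log n)$ times.
\end{proof}

\section{\LA Queries in $O(\min\{\delta,\log n\})$ Time}\label{sec:main}

We now add a second query procedure, which takes $O(\delta)$ time, while keeping the insertion
time constant. Fix a constant $\varepsilon\in(0,1]$ and let
\[
c=\lceil1/\varepsilon\rceil,\qquad D=5\delta+1,\qquad s=\lceil D^{1/c}\rceil,\qquad
H=3c,\qquad B=s^H .
\]
Thus $H=O(1)$, $s=O(\delta^\varepsilon)$, and $D^3\le B=O(\delta^3)$. Hidden constants may depend
on $\varepsilon$. For this section alone, $\varepsilon=1$ would do.

\subsection{Description of the Data Structure}

\subparagraph{Level links.}
Besides $J_x$, a vertex $x$ with parent $p$ stores the \emph{level links}
\[
L_h(x)=\begin{cases}U_x & \text{if $s^h$ divides $d_p$},\\
U_x\cdot L_h(p) & \text{otherwise,}\end{cases}
\qquad h=0,\dots,H.
\]
They obey (R), and $L_0(x)=U_x$. A vertex is \emph{black} if $B$ divides its stored depth. We
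write $\tp(x)$ for the target of $L_H(x)$, and we call $\off(x)=((d_x-1)\bmod B)+1$ the
\emph{offset} of $x$. In the absence of faults, $\tp(x)$ is the nearest black proper ancestor of
$x$, and $\off(x)$ is its distance from $x$.

\subparagraph{The copies.}
We keep $D$ separate non-resilient data structures, called \emph{copies}. Copy
$j\in\{1,\dots,D\}$ uses Fact~\ref{fact:box} to maintain a tree $Q_j$, which consists of a dummy
root $\rho$ and of some vertices of $T$. Each node of $Q_j$ records its name in $T$ and its depth
in $Q_j$.

A copy finds the node with a given name $z$ in constant time through a two-level table. The first
level has $\lceil n/D\rceil$ entries. Entry $\lfloor z/D\rfloor$ is either empty or points to a
page of $D$ words, whose entry $z\bmod D$ is either empty or points to the node. A page is taken
from unused memory when it is first needed. The first level, the pages, and the tree are
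interleaved in the address space of the copy.

Word $i\ge0$ of copy $j$ is stored at address $2(iD+j)-1$. An operation on a copy is
\emph{aborted} if it exceeds its constant time bound or tries to access an address that is not
smaller than $Cn$, where $C$ is a sufficiently large constant. A misbehaving copy can therefore
damage neither the records nor the other copies, and the whole data structure occupies at most
$Cn$ words. Each insertion clears the next $C$ words, so we may assume that unused memory is
zero. A copy initializes itself when it is first updated. Queries to a copy keep their $O(1)$
scratch words in the safe memory.

A copy is \emph{intact} if none of its words has been corrupted so far. At least
$D-\delta=4\delta+1$ copies are intact at any time.

\subsection{The \texttt{AddLeaf} operation}

Algorithm~\ref{alg:add} shows the insertion. The vertices with the $D$ largest offsets share the
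work of announcing their top to the copies, one copy each. The parent of a node $z$ in $Q_j$ is
always determined from the record of $z$ itself, and not from that of the announcing vertex. This
is what prevents a corrupted vertex from misplacing an uncorrupted one. The operation takes
$O(1)$ worst-case time.

\begin{algorithm}[t]
\caption{$\AddLeaf(p)$}\label{alg:add}
\small
$x\gets n$;\quad $n\gets n+1$;\quad copy the record of $p$ to the safe memory\;
Compute $d_x$, $J_x$, and $L_0(x),\dots,L_H(x)$\;
$j\gets\off(x)-(B-D)$\;
\lIf{$j\ge1$}{$\Register(j,\tp(x))$}
Store the record of $x$ and \Return $x$\;
\BlankLine
\textbf{Procedure} $\Register(j,z)$\;
\If{$z$ is not in $Q_j$}{
  Read the record of $z$\;
  \leIf{$\tp(z)$ is in $Q_j$}{add $z$ to $Q_j$ as a child of $\tp(z)$}{add $z$ to $Q_j$ as a child of $\rho$}
}
\end{algorithm}

\subsection{Analysis of the data structure}

We first describe the level links along an uncorrupted path.

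\begin{lemma}\label{lem:level}
Let $\pi$ be an uncorrupted vertical path with top $u$, let $x\in\pi$, and let $0\le h\le H$. If
$\pi[u:x)$ has a vertex whose stored depth is a multiple of $s^h$, then $L_h(x)$ stays in $\pi$
and its target is the deepest such vertex. Otherwise $L_h(x)$ leaves $\pi$ and has the same target
as $L_h(u)$.
\end{lemma}
\begin{proof}
For $x=u$ we are in the second case and the claim is trivial. Let $x\neq u$ have parent $p$. If
$s^h$ divides $d_p$, then $L_h(x)=U_x$, as required. If not, then $x$ and $p$ fall in the same
case and $L_h(x)=U_x\cdot L_h(p)$, so the claim follows by induction.
\end{proof}

Let \ascend be the procedure that, starting from $x\in\pi$, repeatedly follows the link $L_h$ with
the largest $h$ among those that stay in $\pi$, until there is none.

\begin{lemma}\label{lem:ascend}
If $\pi$ is uncorrupted with top $u$ and $d_T(u,x)<B$, then \ascend reaches $u$ in $O(s)$ time.
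\end{lemma}
\begin{proof}
The link $L_0$ stays in $\pi$ at every vertex but $u$, so the procedure ends at $u$. By
Lemma~\ref{lem:level}, the level $h$ that it uses never increases. Level $H$ is used at most once.
When level $h<H$ is first used, no multiple of $s^{h+1}$ is left among the stored depths that are
still ahead. Hence fewer than $s$ multiples of $s^h$ are left, and each move at level $h$ lands on
one of them.
\end{proof}

Next we show that the copies are small, despite the requests caused by corrupted vertices.

\begin{lemma}\label{lem:size}
No call to \Register is made while $n\le D^3/2$. At most $2n/D^3+\delta$ distinct vertices are
ever passed to \Register. If $C$ is large enough, no update or valid query on an intact copy is
aborted.
\end{lemma}
\begin{proof}
A vertex $x$ that calls \Register satisfies $n>d_x\ge\off(x)>B-D\ge D^3/2$, which proves the first
claim.

Call $z$ \emph{suspicious} if some corruption produced a record whose top is read as $z$. There
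are at most $\delta$ suspicious vertices. Let $z$ be a vertex that is not suspicious and is passed
to \Register by $x$. Consider any vertex whose original record has top $z$ and offset $o\ge2$. The
record of its parent, as read during its insertion, had top $z$ and offset $o-1$. Since $z$ is not
suspicious, this was the original record of the parent. Starting from $x$ and repeating the
argument, we find more than $B-D$ vertices whose original records have top $z$. These sets of
vertices are disjoint for distinct $z$, and the second claim follows.

An intact copy thus has at most $m=2n/D^3+\delta$ nodes besides $\rho$, and at most $m$ pages. It
uses $O(n/D+Dm)=O(n/D+D^2)$ words. This is $O(n/D)$, because $n>D^3/2$ once the copy has been
updated. Its words therefore lie at addresses $O(n)$.
\end{proof}

The trees $Q_j$ may differ from each other, but the intact ones agree along uncorrupted paths.

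\begin{lemma}\label{lem:copies}
Let $z$ be a black vertex, let $y$ be its $B$-parent, and suppose that the path from $y$ to $z$ is
uncorrupted. Let $j$ be an intact copy. Then $y$ is in $Q_j$ by the end of the insertion of $z$.
Moreover, if $z$ is in $Q_j$, then its parent in $Q_j$ is $y$.
\end{lemma}
\begin{proof}
The vertex $y$ is black. By Lemma~\ref{lem:level}, the $B$ vertices below $y$ on the path have top
$y$, and their offsets are $1,\dots,B$. The one with offset $B-D+j$ calls $\Register(j,y)$, which
proves the first claim. Any call $\Register(j,z)$ is made by a vertex $x$ with $z=\tp(x)<x$, hence
after the insertion of $z$. The first such call reads the original record of $z$, obtains
$\tp(z)=y$, and finds $y$ in $Q_j$.
\end{proof}

Algorithm~\ref{alg:query} combines these ingredients. It reaches a black vertex that all intact
copies know, lets each copy skip the middle of the path, and accepts the majority answer.

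\begin{algorithm}[t]
\caption{$\LA(v,k)$. Here $\pi$ is the path from $v$ to its $k$-parent.}\label{alg:query}
\small
\lIf{$\log n\le\delta$}{\Return the result of the query of Section~\ref{sec:warmup}}
$x\gets v$\;
\For{two times}{
  \leIf{$L_H(x)$ stays in $\pi$}{$x\gets\tp(x)$}{\Return the result of \ascend from $x$}
}
$q\gets\lfloor k'/B\rfloor$, where $k'$ is the distance that is still to be covered\;
Ask each copy $j$ for the $q$-parent of $x$ in $Q_j$, and let $z$ be the majority answer\;\label{ln:ask}
\Return the result of \ascend from $z$, with $k'-qB$ edges to be covered\;
\end{algorithm}

\begin{theorem}\label{thm:LA}
For every $\delta$, the data structure uses $O(n)$ words, performs \AddLeaf in $O(1)$ worst-case
time, and answers resilient \LA queries in $O(\min\{\delta,\log n\})$ worst-case time.
\end{theorem}
\begin{proof}
The bounds on space and on \AddLeaf hold by construction. If $\log n\le\delta$, the query bound is
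Lemma~\ref{lem:log}. So let $\delta<\log n$, and let $\pi$ be uncorrupted with top $u$.

If $L_H(x)$ leaves $\pi$ in the loop, then $\pi[u:x)$ has no black vertex by
Lemma~\ref{lem:level}. Hence $d_T(u,x)<B$ and Lemma~\ref{lem:ascend} applies. Otherwise the loop
visits two consecutive black vertices of $\pi$. Let $z_0$ be the second one, and let
$z_0,z_1,\dots,z_q$ be the black vertices of $\pi[u:z_0]$ from the bottom up. This $q$ is the one
computed by the algorithm. By Lemma~\ref{lem:copies}, every intact copy contains $z_0$, and in it
the parent of $z_i$ is $z_{i+1}$ for all $i<q$. All intact copies therefore answer $z_q$, and by
Fact~\ref{fact:vote} line~\ref{ln:ask} finds $z_q$ in $O(D)$ time with $O(1)$ safe words. Since
$d_T(u,z_q)<B$, the final call reaches $u$ in $O(s)$ time. The total is $O(D+s)=O(\delta)$.
\end{proof}

\section{Handling Weighted \LA, \LCA, and \BVQ Queries}\label{sec:others}

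Each of the following extensions adds $O(1)$ fields to the records and to the nodes of the copies,
and $O(1)$ steps to \AddLeaf.

\subsection{Weighted \LA queries}

We give each link a non-negative \emph{weight}. The weight of $U_x$ is the weight of $x$, and
concatenation adds weights, saturating at a value larger than the total weight of $T$.
Lemma~\ref{lem:links} holds with the same proof. We write $\wt(\cdot)$ for the weight of a link or
of a set of vertices.

Let $u$ be the answer to a weighted query $\LA(v,k)$ with $k\ge1$, and let the path $\pi$ from $u$
to $v$ be uncorrupted. Then $\wt(\pi(u:v])<k\le\wt(\pi[u:v])$. At a vertex $x\in\pi$, the query
knows the \emph{residual} $k_x=k-\wt(\pi(x:v])$. By Lemma~\ref{lem:links}, a link $\alpha$ of $x$
that stays in $\pi$ has the correct weight, which is at most $\wt(\pi(u:x])<k_x$. A link that
leaves $\pi$ has weight at least $\wt(\pi[u:x])\ge k_x$. Hence
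\[
\alpha\text{ stays in }\pi\iff\wt(\alpha)<k_x .
\]
This test is all that is needed by the query of Section~\ref{sec:warmup}, by \ascend, and by the
loop of Algorithm~\ref{alg:query}. In particular, we get $O(\log n)$ time for every $\delta$, even
with positive weights of $O(\log n)$ bits.

It remains to adapt line~\ref{ln:ask}. This line is reached only if $\delta<\log n\le\omega$, so we
maintain what follows only if $\delta\le\omega$. Let $W=\mathrm{polylog}\,n$ bound the vertex
weights. When $z$ is added to $Q_j$, its weight there is $\wt(L_H(z))$, truncated to the interval
$[1,BW]$. Since $BW=\mathrm{polylog}\,n$, Fact~\ref{fact:box} applies. Each node also records the
total weight of its ancestors in $Q_j$.

Let $z_0,\dots,z_q$ be as in the proof of Theorem~\ref{thm:LA}, and consider an intact copy. For
$i<q$, the weight of $z_i$ in the copy is exactly $\wt(\pi(z_{i+1}:z_i])$. The link $L_H(z_q)$
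leaves $\pi$, and $\pi[u:z_q]$ has at most $B$ vertices, so the weight of $z_q$ is at least
$\wt(\pi[u:z_q])$ even after truncation. Consequently $z_0,\dots,z_{q-1}$ together weigh less than
$k_{z_0}$, whereas $z_0,\dots,z_q$ weigh at least $k_{z_0}$. The weighted query from $z_0$ with
threshold $k_{z_0}$ thus returns $z_q$, and the recorded totals give $k_{z_q}$. We take the
majority of the pairs $(z_q,k_{z_q})$ reported by the copies and conclude with \ascend.

\subsection{\LCA queries}

Let $w$ be the lowest common ancestor of $u$ and $v$, and let the path between $u$ and $v$ be
uncorrupted. The difference $d_v-d_u$ is the true difference of their depths. We lift the deeper
vertex by this amount with an \LA query, which only involves the uncorrupted path. If the two
vertices now coincide, we are done. Otherwise we have distinct vertices $x$ and $x'$ of equal
depth, on the two branches below $w$. Let $\pi$ be the path from $x$ to the child of $w$ above it.
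From now on the two vertices move up together.

\begin{lemma}\label{lem:test}
The links $L_h(x)$ and $L_h(x')$ have different targets if and only if $L_h(x)$ stays in $\pi$. In
that case, their targets are the ancestors of $x$ and $x'$ at one and the same distance.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:level} to the paths from $w$ to $x$ and from $w$ to $x'$. If a multiple of
$s^h$ lies strictly between $d_w$ and $d_x$, then $L_h(x)$ stays in $\pi$, and the two targets are
the vertices of the two branches at the largest such stored depth. Otherwise $L_h(x)$ leaves $\pi$.
Both targets are then $w$ if $s^h$ divides $d_w$, and both equal the target of $L_h(w)$ if it does
not.
\end{proof}

We can therefore run \ascend on the pair. Once $\pi$ has no black vertex above $x$, this reaches
two children of $w$ in $O(s)$ time, and we return their parent.

As in Algorithm~\ref{alg:query}, we first try twice to follow the links $L_H$. If an attempt fails,
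we finish with \ascend. Otherwise we arrive at black vertices $a_0$ and $b_0$, which belong to every
intact copy by Lemma~\ref{lem:copies}. Let $a_0,\dots,a_q$ and $b_0,\dots,b_q$ be the black vertices
met on the way up from them, strictly below $w$. It remains to find $a_q$ and $b_q$. By
Lemma~\ref{lem:test} and its proof, these two vertices have the same top $y$, whose name is at most
$w$. Lemma~\ref{lem:copies} and the definition of \Register give the following picture.
\begin{quote}
(P) In an intact copy, the parent of $a_i$ is $a_{i+1}$ and the parent of $b_i$ is $b_{i+1}$ for
all $i<q$. The parent of each of $a_q$ and $b_q$ is either $y$ or $\rho$.
\end{quote}
Above $y$ the intact copies need not agree. We give two ways of reaching $a_q$ and $b_q$.

\subparagraph{Asking the copies.}
The first method is used when $\delta<\log n$.

\begin{lemma}\label{lem:lca}
In an intact copy $j$, let $g$ be the lowest common ancestor of $a_0$ and $b_0$ in $Q_j$. Then
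$q=\min\{\dep(a_0),\dep(b_0)\}-\dep(g)-1$, where depths refer to $Q_j$.
\end{lemma}
\begin{proof}
Names decrease towards the root of $Q_j$. By (P), every proper ancestor of $a_q$ or $b_q$ in $Q_j$
is $\rho$ or has name at most $w$, so it is none of the $a_i$ and $b_i$. If both $a_q$ and $b_q$
are children of $y$, then $g=y$ and both $a_0$ and $b_0$ are $q+1$ levels below $g$. Otherwise one
of them is a child of $\rho$. Then $g=\rho$, one of $a_0$ and $b_0$ has depth $q+1$, and the other
has depth at least $q+1$.
\end{proof}

A majority vote over the copies yields $q$, and two \LA queries with distance $qB$ yield $a_q$ and
$b_q$. This takes $O(\delta)$ time.

\subparagraph{Following voted jumps.}
When $\log n\le\delta$, we cannot afford to ask every copy. Nor can we compare jump links: those
that pass over $w$ were computed from records above $w$, possibly at different times, and may
differ on the two branches. We use pointers that were approved by the copies in advance.

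Write an integer $t\ge1$ greedily as a sum of numbers of the form $2^i-1$, and let $\lambda(t)$ be
the smallest term. It can be computed in $O(\log(t+1))$ time with $O(1)$ words. Myers \cite{M83}
proved that the following search reaches any goal in $\{0,\dots,t\}$ from $t$ in $O(\log(t+1))$
moves: from the current value $t'$, move to $t'-\lambda(t')$ if this is not below the goal, and to
$t'-1$ otherwise.

A black vertex $z$ with $d_z=tB>0$ gets a field $\far(z)$, which is a name or $\bot$. It is computed
over the insertions of the $B$ vertices that end with $z$. Each of them reads the state of the
computation from the record of its parent, performs $O(1)$ steps, and saves the new state in its own
record.
\begin{itemize}
\item A vertex $x$ with offset $1$ starts computing $\lambda=\lambda(\lceil d_x/B\rceil)$ afresh,
and the vertices with offsets up to $B-D$ continue. If $\log n\le\delta$, the computation takes
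$O(\delta)$ steps and so it ends in time, as $B-D\ge\delta$. If it does not end, all the answers
below are $\bot$.
\item A vertex $x$ with offset $B-D+j$, $j\ge1$, first calls \Register as before. It then asks copy
$j$ for the $(\lambda-1)$-parent of $\tp(x)$ in $Q_j$. The answer is $\bot$ if that node is $\rho$,
if it does not exist, or if the operation is aborted. The answer is fed to the majority algorithm,
which starts afresh when $j=1$.
\item A vertex $z$ with offset $B$ finally sets $\far(z)$ to the candidate if the counter is at least
$3\delta+1$, and to $\bot$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:far}
Let $\log n\le\delta$, let $i<q$, and let $\lambda=\lambda(d_{a_i}/B)$. If $i+\lambda\le q$, then
$\far(a_i)=a_{i+\lambda}$ and $\far(b_i)=b_{i+\lambda}$. If $i+\lambda>q$, then $\far(a_i)$ and
$\far(b_i)$ are equal or one of them is $\bot$.
\end{lemma}
\begin{proof}
Since $i<q$, all the vertices that take part in computing the two fields are uncorrupted. Both
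computations are thus carried out as described, with the same $\lambda$. The first asks the copies
about $a_{i+1}$, and the second about $b_{i+1}$.

If $i+\lambda\le q$, then by (P) the at least $4\delta+1$ intact copies answer $a_{i+\lambda}$ in the
first computation. By Fact~\ref{fact:vote}, this is the final candidate and the counter is at least
$2(4\delta+1)-D=3\delta+1$. The same argument applies to $b_i$.

Now let $i+\lambda>q$, and suppose that neither field is $\bot$. By Fact~\ref{fact:vote}, each value
was the answer of at least $3\delta+1$ copies in its own computation. These two sets of copies have
at least $2(3\delta+1)-D=\delta+1$ members in common, so they share an intact copy $j$. Both answers
of copy $j$ are names, so by (P) both $a_q$ and $b_q$ are children of $y$ in $Q_j$. Both answers are
then the $(i+\lambda-q-1)$-parent of $y$ in $Q_j$, a node that does not change over time.
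\end{proof}

At the pair $(a_i,b_i)$, the query first compares the two tops. By Lemma~\ref{lem:test} they are
equal exactly when $i=q$, in which case the search is over. Otherwise the query follows the two
fields $\far$ if they are distinct and different from $\bot$, and moves to the two tops if not. By
Lemma~\ref{lem:far}, this is the search of Myers from $d_{a_0}/B$ to $d_{a_q}/B$. It takes
$O(\log n)$ time.

Altogether, an \LCA query takes $O(s+\min\{\delta,\log n\})$ time.

\subsection{\BVQ queries}

Let the \emph{key} of a vertex be the pair formed by its weight and its name, ordered
lexicographically. We give each link a key too: $U_x$ has the key of $x$, and concatenation takes the
minimum. By Lemma~\ref{lem:links}, a link of $x$ that stays in an uncorrupted path holds the smallest
key among the vertices from $x$ up to its target, the target being excluded. When $z$ is added to
$Q_j$, it receives the key of $L_H(z)$ as its weight for bottleneck queries.

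An \LA query can now also report the smallest key on its path. It takes the minimum over the links
that it follows and over its last vertex. In line~\ref{ln:ask} of Algorithm~\ref{alg:query}, if
$q\ge1$, each copy additionally reports the smallest key among $z_0,\dots,z_{q-1}$, found by a \BVQ
query in $Q_j$. The links $L_H(z_i)$ with $i<q$ stay in $\pi$. Hence every intact copy reports the
smallest key of $\pi(z_q:z_0]$, and this value wins the vote.

To answer $\BVQ(u,v)$, assume that $d_u\le d_v$ and run $\LA(v,d_v-d_u)$ in this way. If it ends at
$u$, we have the answer. Otherwise we compute $w=\LCA(u,v)$, run $\LA(u,d_u-d_w)$ and
$\LA(v,d_v-d_w)$, and take the smaller key. All these queries concern parts of the path between $u$
and $v$. The results of this section can be summarized as follows.

\begin{theorem}\label{thm:others}
For every $\delta$ and every constant $\varepsilon\in(0,1]$, the data structure of
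Theorem~\ref{thm:LA} can be extended, still with $O(n)$ words and $O(1)$ worst-case time per \AddLeaf,
to answer
\begin{itemize}
\item resilient weighted \LA queries, and resilient \BVQ queries on vertical paths, in
$O(\min\{\delta,\log n\})$ worst-case time;
\item resilient \LCA queries and arbitrary resilient \BVQ queries in
$O(\delta^\varepsilon+\min\{\delta,\log n\})$ worst-case time.
\end{itemize}
\end{theorem}

\section{A Lower Bound for \LA Queries}\label{sec:lower}

In this section we consider any deterministic data structure with $\sigma=O(1)$ safe words and words
of $\omega=O(\log n)$ bits, in which names and addresses fit in a word. Each vertex has its own
one-word record. We assume that, between operations, the address of a record is determined by the name
of the vertex and by the contents of the safe memory. Nothing else is assumed: the data structure may
choose the names, rewrite the records, use any amount of further memory, and spend any time on
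insertions. We only count the \emph{probes} of a query, that is, its accesses to the main memory.

A query that makes at most $\delta$ probes can be denied every word other than the records on its
path. We show by an encoding argument that the number of such records that can be reached grows only
by a constant factor with each probe.

\begin{theorem}\label{thm:lower}
Any such data structure needs $\Omega(\min\{\delta,\log n\})$ probes in the worst case to answer a
resilient \LA query on a tree with $n$ vertices.
\end{theorem}
\begin{proof}
Let $n$ be large, let $L=\lfloor(n-1)^{1/6}\rfloor$, and let $M=L^5$. Fix a constant $\gamma$ with
$2^\omega\le L^\gamma$. Suppose that every query on an uncorrupted path makes at most $\tau$ probes.
We may assume that $\tau\le\delta$ and $\tau<L$, as otherwise there is nothing to prove.

\emph{The instances.} For $e=(e_1,\dots,e_L)\in\{1,\dots,M\}^L$ we build a tree as follows, with no
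corruptions. Let $v_0$ be the root, and give it $n-1-LM$ children as padding. Then, for
$i=1,\dots,L$, insert $M$ children of $v_{i-1}$ and let $v_i$ be the $e_i$-th of them. Let $Z$ be the
resulting memory, with every word of the main memory other than the records of $v_1,\dots,v_L$ replaced
by zero.

Consider the $L$ queries $\LA(v_L,k)$, $0\le k<L$, each run separately on $Z$. Each of them returns
$v_{L-k}$ within $\tau$ probes. Indeed, starting from the true memory, the adversary can zero those
words among the first $\tau$ probed on $Z$ that are not records of $v_1,\dots,v_L$. This takes at most
$\delta$ corruptions and leaves the path of the query uncorrupted. The query must then answer correctly
within $\tau$ probes, during which it behaves as it does on $Z$.

For $0\le j\le\tau$, let $S_j$ be the set of addresses accessed by the first $j$ probes of these $L$
queries. Let $S_{\tau+1}$ consist of $S_\tau$ and the addresses of the records of the $L$ answers. Each
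of these sets has at most $L(\tau+1)\le L^2$ elements. Let $K_j$ be the set of indices
$i\in\{1,\dots,L\}$ such that the address of the record of $v_i$ is in $S_j$. Then $|K_0|=0$ and
$|K_{\tau+1}|=L$.

\emph{The encoding.} Fix $0\le j\le\tau$ and $a,b\in\{0,\dots,L\}$. A sequence $e$ with $|K_j|=a$ and
$|K_{j+1}|=b$ is determined by the following data:
\begin{enumerate}
\item the contents of the safe memory and the name of $v_L$;
\item the address and the contents of the record of $v_i$, for each $i\in K_j$;
\item for each $i\in K_{j+1}$, the index $i$ and the rank in $S_{j+1}$ of the address of the record of
$v_i$;
\item the values $e_i$ for $i\notin K_{j+1}$, in order of $i$.
\end{enumerate}
To see this, note that items 1 and 2 allow us to simulate the first $j$ probes of all $L$ queries, since
every probed word that is not listed is zero in $Z$. This reveals $S_{j+1}$. Item 3 then gives the
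address of the record of $v_i$ for each $i\in K_{j+1}$. We now recover $e_1,\dots,e_L$ in this order.
Knowing $e_1,\dots,e_{i-1}$, we simulate the insertions and learn the names of the $M$ candidates for
$v_i$. Item 1 gives the final addresses of their records, which are distinct. So $e_i$ follows from item
3 if $i\in K_{j+1}$, and is listed in item 4 otherwise.

The fraction of the $M^L$ sequences with $|K_j|=a$ and $|K_{j+1}|=b$ is therefore at most
\[
2^{\omega(\sigma+1+2a)}\cdot(L^3)^b\cdot M^{-b}\le L^{\gamma(\sigma+1+2a)-2b}.
\]
Let $A=\gamma(\sigma+1)+2$. If $b\ge A(a+1)$, this fraction is at most $L^{-4}$. There are at most
$L(L+1)^2<L^4$ triples $(j,a,b)$. Hence some sequence $e$ satisfies $|K_{j+1}|<A(|K_j|+1)$ for all
$j\le\tau$. For this sequence, $L+1=|K_{\tau+1}|+1\le(A+1)^{\tau+1}$. Since $A$ is a constant,
$\tau=\Omega(\log L)=\Omega(\log n)$.
\end{proof}

The bound also holds for weighted \LA queries, as one sees by giving weight $1$ to every vertex.

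\end{document}
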